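# Rank Aggregation with Kemeny's Axioms in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemeny's rule is characterized by reinforcement and local independence, but it is NP-hard to compute. Polynomial-time rules that satisfy reinforcement were only known to come within a factor 2 of the optimal Kemeny score. We close this gap. For every $\varepsilon>0$ we construct a rule that uses a random seed, drawn independently of the votes. For every seed, the rule runs in polynomial time and satisfies anonymity, reinforcement, independence at the top and at the bottom, the Condorcet criterion, and betweenness strategyproofness. Over the draw of the seed, the rule is neutral, and on every profile its expected Kemeny score is at most $1+\varepsilon$ times the optimum. Thus the axioms of Young's characterization admit a polynomial-time approximation scheme once neutrality is required only in distribution.

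## 1 Introduction

In *rank aggregation*, $n$ rankings of $m$ candidates have to be turned into one. The standard method is Kemeny's (1959) rule, which minimizes the average swap distance to the input rankings. The case for it is axiomatic. It satisfies *reinforcement*: if two electorates choose the same ranking, then so does their union. It also satisfies *independence at the top and at the bottom*: deleting the first or last candidate of the outcome leaves the others in the same order. Young (1988) showed that, given anonymity, neutrality and unanimity, no other rule has these properties. Young and Levenglick (1978) gave a similar characterization through reinforcement and a Condorcet condition.

The case against the rule is computational. Finding a Kemeny ranking is NP-hard (Bartholdi et al., 1989), even for three voters (Peters, 2026). Checking a proposed one is coNP-complete (Fitzsimmons and Hemaspaandra, 2021).

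One response is to approximate. Ratios below 2 are known (Ailon et al., 2008; van Zuylen and Williamson, 2009), and so is an approximation scheme (Kenyon-Mathieu and Schudy, 2007). These algorithms take the best of several solutions, round a linear program, or branch on the cost of an intermediate ranking. They come with no guarantee of reinforcement or independence.

Boehmer, Bredereck, and Peters (2022) object to approximation algorithms on axiomatic grounds and study sequential scoring rules instead. Each of those rules keeps one of the two independence axioms and a weak form of reinforcement (Lederer, 2026). Their paper closes by asking, among other things, whether such rules also approximate Kemeny's.

Behind this lies a broader question: how close to Kemeny's rule can an efficient rule get while keeping its axioms? Ranking by Borda score satisfies reinforcement and is within a constant factor (Coppersmith et al., 2006). Footrule aggregation satisfies reinforcement and is within a factor 2 (Diaconis and Graham, 1977; Dwork et al., 2001). The same holds in expectation for QuickSort with a random pivot order (Ailon et al., 2008). We know of no better guarantee for a polynomial-time rule that satisfies reinforcement. Caragiannis et al. (2014) pursued a similar program for Dodgson's rule.

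### 1.1 Our Contributions

We show that one can get arbitrarily close. Our rule, *Kemeny-Sort*, depends on a random seed, which plays the role of a tie-breaking order drawn by lot.

**Theorem 1.1.** *For every $\varepsilon>0$ and every candidate set, there is a family of rules $f_\omega$, indexed by an efficiently samplable seed $\omega$, with the following properties.*

1. *For every $\omega$, the rule $f_\omega$ is anonymous and satisfies reinforcement, independence at the top, and independence at the bottom. It is locally optimal, update monotone, and betweenness strategyproof. In particular, it ranks Condorcet winners first and copies majority rankings.*
2. *The distribution of $f_\omega(P)$ is neutral. For every profile $P$, the expected Kemeny score of $f_\omega(P)$ is at most $1+\varepsilon$ times the optimum.*
3. *For every $\omega$, the rule $f_\omega$ can be computed in time $m^{O_\varepsilon(1)}\cdot\mathrm{poly}(n)$.*

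| | Kemeny | Borda-Score | QuickSort | Kemeny-Sort |
|---|---|---|---|---|
| Reinforcement | ✓ | ✓ | ✓ | ✓ |
| Independence at top and bottom | ✓ | ✗ | ✓ | ✓ |
| Condorcet winner at top | ✓ | ✗ | ✓ | ✓ |
| Copy majority | ✓ | ✗ | ✓ | ✓ |
| Neutrality | ✓ | ✓ | in distribution | in distribution |
| Polynomial time | NP-hard | ✓ | ✓ | ✓ |
| Approximation guarantee | 1 | constant | 2 | $1+\varepsilon$ |

*Table 1: Overview. For the last two rules, the checkmarks hold for every seed and the guarantee holds in expectation.*

**Axiomatic Properties (Section 4).** The rule never revises a decision, and each decision is a small Kemeny problem. So the profiles leading to a given outcome are described by linear inequalities in the majority margins. The axioms hold exactly and follow from this description. By Young's theorem, neutrality cannot be added to them without returning to Kemeny's rule itself.

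**Approximation (Section 5).** The rule solves a sample exactly, distributes the other candidates over the gaps of the sample, and recurses. The difficulty is that it may not try several solutions or test which parts of the profile are contested.

We build on several earlier ideas. Pivoting is due to Ailon et al. (2008). Sampling for dense problems and greedy extension of a sample are due to Arora et al. (1999) and Mathieu and Schudy (2008). Kenyon-Mathieu and Schudy (2007) treat contested regions at their own scale, and our random shift of scales follows Hochbaum and Maass (1985). Our sampling argument adapts the symmetrization method of Rudelson and Vershynin (2007); see also Barak et al. (2011).

**Computational Complexity (Section 6).** Anyone who knows the seed can recompute the outcome in polynomial time. In expectation, the degree of the polynomial does not depend on $\varepsilon$. The constants are far too large for practical use.

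## 2 Preliminaries

Let $C$ be a set of $m$ candidates and $P$ a profile of $n$ rankings. Write $n_P(a,b)$ for the number of voters who rank $a$ above $b$, and set
$$M(a,b)=\frac{n_P(a,b)-n_P(b,a)}{n},\qquad \mu(a,b)=\frac{\min\{n_P(a,b),n_P(b,a)\}}{n},\qquad e(a,b)=\max\{0,M(b,a)\}.$$
We call $e(a,b)$ the *excess* of placing $a$ above $b$. The excess $\mathrm{exc}(\sigma)$ of a ranking is the sum over its pairs, and $\mathrm{opt}(S)$ is the least excess of a ranking of $S\subseteq C$. The *Kemeny score* of $\sigma$, its average swap distance to the voters, is
$$\mathrm{Kem}(\sigma)=\mathrm{exc}(\sigma)+\sum_{\{a,b\}}\mu(a,b).$$
The *radius* of $a$ in $S$ is $r_S(a)=\sum_{b\in S\setminus\{a\}}\mu(a,b)$. We write $r(a)=r_C(a)$. Every ranking $\sigma$ of $C$ satisfies
$$\sum_{a\in C}r(a)\le 2\,\mathrm{Kem}(\sigma).\tag{1}$$

Ties are broken using an order $\rhd$ on $C$. Number the pairs lexicographically according to $\rhd$. If $\{a,b\}$ is the $i$-th pair and $a\rhd b$, put $\tau(a,b)=-\tau(b,a)=2^{-i}$. The *support* of a nonempty set $D$ of oriented pairs is
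$$\mathrm{supp}_P(D)=\sum_{(a,b)\in D}\bigl(n_P(a,b)-n_P(b,a)+\tau(a,b)\bigr).$$
The $\tau$-terms have a nonzero sum of absolute value less than 1. So among several ways of orienting the same pairs, a unique one has the largest support. We call it the *best* one. It minimizes the excess.

We say that $a$ *beats* $b$, written $a\to b$, if $\{(a,b)\}$ has positive support. Every voter disagrees with some arc of a cycle, so
$$a\to b\to c\to a\quad\Longrightarrow\quad \mu(a,b)+\mu(b,c)+\mu(c,a)\ge1.\tag{2}$$

A *rule* $f$ maps each profile over a subset of $C$ to a single ranking. We use the following axioms.

- *Reinforcement:* if $f(P)=f(P')=\sigma$, then $f(P+P')=\sigma$.
- *Independence at the top (bottom):* if $a$ is first (last) in $f(P)$, then deleting $a$ from $P$ just deletes $a$ from the outcome.
- *Local optimality* (Dwork et al., 2001): no candidate is placed directly above one that a strict majority prefers to it.
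- *Update monotonicity* (cf. Can and Storcken, 2013): the outcome is unchanged if a voter changes some pairs so that they agree with it, and changes no other pairs.
- *Betweenness strategyproofness* (Bossert and Sprumont, 2014): no voter can, by lying, obtain a different outcome in which every changed pair agrees with her true ranking.

## 3 Sampling-Based Rank Aggregation

The rule maintains a list of *ranked* candidates. Unranked candidates are assigned to the *gaps* of the list, which include its two ends. A pair of placed candidates is *decided* unless both are unranked and in the same gap.

To *split* at an unranked candidate $u$, we rank $u$ in its current gap. Every other candidate $a$ in that gap moves above $u$ if $a\to u$, and below $u$ otherwise. *QuickSort* starts with a single gap and splits at all candidates in a given order.

Fix integers $J,L\ge2$, and put $k=2^L$ and $\chi=k^5$.

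**Definition 3.1 (Round).** A *round with rate* $p\le 1/5$ on a set $S$ gives each candidate four independent labels:

- a type, which is *core*, *pivot*, *splitter* or *follower* with probabilities $2p$, $p$, $p$ and $1-4p$;
- a uniform *batch* in $[J]$;
- a uniform *colour* in $[\chi]$;
- a uniform *time* in $[0,1]$, of which only the relative order matters.

The round then has three steps.

1. Sort the core candidates of each colour into a chain by QuickSort, in order of time. Rank the core in the best way that preserves these chains.
2. For $j=1,\dots,J$, let $X_j$ be the set of candidates ranked so far. Place each non-core candidate of batch $j$ in its best gap, counting only its pairs with $X_j$. Then split at the pivots of batch $j$, in order of time.
3. Split at all splitters, in order of time.

The followers that share a gap at the end form a *group*.

**Definition 3.2 (Kemeny-Sort).** Let $R$ be the least positive integer with $k^R\ge m$. Draw $\rhd$ uniformly, and draw a *shift* $s$ uniformly from $\{0,\dots,L-1\}$. Start with all candidates in one group. For $t=1,\dots,R$, run a round with fresh labels and rate
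$$p_t=2^{-s}k^{t-R}/5$$
separately on each group. Finish with a round in which every remaining candidate is core.

The *seed* $\omega$ consists of $\rhd$, $s$, and the labels of all candidates for all rounds. The same seed is used for profiles over subsets of $C$.

**Example 3.3.** Consider the profile
$$4\times a\succ b\succ c,\qquad 3\times b\succ c\succ a,\qquad 2\times c\succ a\succ b.$$
If all three candidates are core and have different colours, the outcome is the Kemeny ranking $a\succ b\succ c$, with excess $1/9$. If $a$ is core and the others are followers, the outcome is $c\succ a\succ b$, with excess $5/9$.

**Observation 3.4.** *Suppose that after a round $a$ is above $b$, and the ranked candidates between them are $u_1,\dots,u_i$. Then $a\to u_1\to\dots\to u_i\to b$. In the final outcome, every candidate beats the next one.*

*Proof.* We maintain two properties. Each ranked candidate beats the next one. Each candidate in a gap loses to the upper end of the gap and beats its lower end.

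Splitting preserves both properties. A best gap has the second property, because the adjacent gaps were available. In the core ranking, adjacent candidates of different colours could have been swapped, while adjacent candidates of the same colour are adjacent in their chain. Finally, every member of a group has the second property with respect to the gap that holds the group. ∎

## 4 Axiomatic Properties

Fix a seed and write $f$ for the resulting rule.

**Lemma 4.1.** *For every ranking $\sigma$ there is a family $\mathcal D(\sigma)$ of sets of pairs oriented as in $\sigma$, independent of the profile, such that*
$$f(P)=\sigma\iff \mathrm{supp}_P(D)>0\ \text{ for all }D\in\mathcal D(\sigma).$$
*If $I$ is an interval of $\sigma$, then $\mathcal D(\sigma|_I)\subseteq\mathcal D(\sigma)$.*

*Proof.* The rule makes three kinds of decisions: a comparison during a split, the choice of a core ranking, and the choice of a gap. Each takes the best option from a menu of different orientations of the same pairs. The menu depends only on the seed and on earlier decisions. The outcome agrees with every option taken.

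Consider the run that always takes the unique option agreeing with $\sigma$. For each decision in this run and each other option, put into $\mathcal D(\sigma)$ the set of pairs on which that option contradicts $\sigma$, oriented as in $\sigma$. Then $f(P)=\sigma$ exactly if all decisions of this run are best, which proves the equivalence.

In this run, two placed unranked candidates share a gap exactly if no ranked candidate lies between them in $\sigma$. Hence the run for $\sigma|_I$ is the restriction of the run for $\sigma$. An alternative option in the smaller run reverses a comparison, rearranges a contiguous block of the core while preserving the chains, or moves one candidate across a block of $X_j$. The same change is available in the larger run and affects the same pairs. ∎

**Theorem 4.2.** *For every seed, Kemeny-Sort satisfies all axioms in Theorem 1.1(1).*

*Proof.* Anonymity is clear. Update monotonicity and both independence axioms are immediate from Lemma 4.1.

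For reinforcement, suppose that $D$ has positive support in $P$ and in $P'$. The integer terms $\sum_D(n_P(a,b)-n_P(b,a))$ and $\sum_D(n_{P'}(a,b)-n_{P'}(b,a))$ are then both nonnegative. If their sum is zero, the $\tau$-terms have a positive sum. So $D$ has positive support in $P+P'$, and Lemma 4.1 applies.

Local optimality is Observation 3.4. It implies that a set of candidates who beat all others by strict majorities is ranked on top. It also implies that a ranking held by a strict majority is copied.

Finally, suppose a lie changes the outcome from $\sigma$ to $\sigma'$, and the liar's true ranking agrees with $\sigma'$ on all changed pairs. Consider the first decision at which the two runs differ. Let $D$ be the pairs on which the two chosen options differ, oriented as in $\sigma'$. Then $D$ has positive support after the lie. The true ranking agrees with all of $D$, so $D$ has positive support before the lie as well. This contradicts the truthful decision. ∎

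The distribution of the seed is invariant under renaming the candidates. Hence the distribution of the outcome is neutral.

## 5 Approximation

All implied constants in this section and in the appendix are absolute. The order $\rhd$ is fixed throughout.

**Theorem 5.1.** *On every profile, the outcome $\sigma$ of Kemeny-Sort satisfies*
$$\mathbb E\,\mathrm{exc}(\sigma)\le \mathrm{opt}(C)+O\!\left(\frac1J+\frac{J^{O(1)}}{L}\right)\sum_{a\in C}r(a).$$

By (1), choosing $J=\Theta(1/\varepsilon)$ and $L=\mathrm{poly}(1/\varepsilon)$ gives the guarantee in Theorem 1.1(2).

A round can lose in two ways. First, a contested region may receive only a few core candidates, as in Example 3.3. This matters for candidates whose radius is close to $1/p$, and the random shift makes that rare. Second, candidates who choose their gaps simultaneously may cross each other at high cost. The batches limit this loss.

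### 5.1 Group Sizes and Displacement

**Lemma 5.2.** *Let $a$ lie in a gap. Mark each candidate in that gap independently with probability $q$, and split at the marked ones in uniformly random order. Let $N$ be the number of candidates in the gap of $a$ afterwards, with $N=0$ if $a$ is marked. Then $\mathbb E N^d\le(4d/q)^d$ for every integer $d\ge1$.*

*Proof.* We may assume $q<1$. Give each candidate an exponential clock of rate 1, split when a clock rings, and stop at time $-\ln(1-q)\ge q$.

Suppose the gap of $a$ currently has size $N$, and splitting at $u$ would leave size $N_u$. If two candidates both beat $a$, or both lose to $a$, then splitting at one of the two separates the other from $a$. Writing $N_++N_-=N-1$ for the sizes of these two classes, we get
$$\sum_u(N-N_u)\ge 2N-1+\binom{N_+}2+\binom{N_-}2\ge \frac{N^2}4 .$$
Since $N^d-N_u^d\ge N^{d-1}(N-N_u)$, the function $g=\mathbb EN^d$ of time satisfies $g'\le-\mathbb EN^{d+1}/4\le-g^{1+1/d}/4$. Thus $g^{-1/d}$ grows at rate at least $1/(4d)$. ∎

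Let $S_t(a)$ be the group of $a$ at the start of round $t$, taken to be empty if $a$ is already ranked. Given the first two steps of a round, each unranked candidate is a splitter independently with probability at least $p$. So, conditional on the shift and on all earlier rounds,
$$\mathbb E\,|S_{t+1}(a)|^d\le(4d/p_t)^d.\tag{3}$$

An *ideal round* is a round whose first step takes the best of all rankings of the core. It coincides with the actual round unless two core candidates have the same colour. Observation 3.4 holds for it too.

**Lemma 5.3.**

(a) *After an ideal round on $S$, at most $24r_S(a)$ core candidates are above $a$ although $a$ beats them. At most $24r_S(a)$ are below $a$ although they beat $a$. This includes the case that all of $S$ is core.*

(b) *If $a$ is above $b$ in the best ranking of $S$ and $b\to a$, then at most $26(r_S(a)+r_S(b))$ candidates lie between them.*

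*Proof.* (a) Let $Z=\{z\in S\setminus\{a\}:\mu(a,z)>1/8\}$, so $|Z|\le8r_S(a)$. Let $A$ consist of $a$ and the candidates outside $Z$ that beat $a$. Let $B$ consist of the candidates outside $Z$ that $a$ beats. For $x\in A$ and $y\in B$, at least three quarters of the voters rank $x$ above $y$, so $M(x,y)\ge1/2$.

Every candidate $x$ sits in its best gap of a *reference set*. This is the rest of the core if $x$ is core, and $X_j$ if $x$ is a non-core candidate of batch $j$. For $x\in A$, let $x^-$ be the nearest member of $A$ above $x$ in its reference set, or the top of the list if there is none.

The members of the reference set between $x^-$ and $x$ lie in $B\cup Z$. Moving $x$ above all of them does not reduce the excess. So at most twice as many of them lie in $B$ as in $Z$.

The stretches between consecutive terms of $a,a^-,a^{--},\dots$ are disjoint and contain every member of $B$ above $a$. Each reference set contains all other core candidates. Hence at most $2|Z|$ core members of $B$ are above $a$. Adding $|Z|$ proves the first claim, and the second is symmetric.

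(b) A candidate $z$ between $a$ and $b$ satisfies $z\to a$, or $b\to z$, or $a\to z\to b$. Part (a) bounds the first two cases. In the third case, (2) gives $\mu(a,z)+\mu(z,b)\ge1/2$. This holds for at most $2(r_S(a)+r_S(b))$ candidates $z$. ∎

### 5.2 One Round

For a round on $S$, let $\mathrm{dec}(S)$ be the total excess of the decided pairs. Let $\mathrm{fol}(S)$ be the part that comes from pairs of two followers.

We first consider the largest rate. Given a set $W$, write $\rho(a)=r_W(a)$. Call $a$ *heavy* if $\rho(a)\ge2/3$ and *light* otherwise. Let $H$ be the set of heavy candidates, and put $\rho(H)=\sum_{a\in H}\rho(a)$. By (2), the radii on a 3-cycle sum to at least 2. So $\to$ is transitive on the light candidates.

**Proposition 5.4.** *An ideal round with rate $1/5$ on $W$, with core $U$, satisfies $\mathbb E\,\mathrm{dec}(W)=O(\rho(H))$ and*
$$\mathbb E\,\mathrm{fol}(W)\le\tfrac14\,\mathbb E\,\mathrm{opt}(U)+O(\rho(H)/J)+J^{O(1)}|H|.$$

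The core is twice as large as the set of followers in expectation, so the factor $1/4$ says that the followers do as well per pair as the optimally ranked core. The proof is in Appendix A. We now deduce a bound for every rate. Put
$$\varphi(p,r)=\min\{1/p,\ pr^2\}.$$

**Lemma 5.5.** *Run a round with rate $p$ on $S$, and write $r_a=r_S(a)$. Then*
$$\mathbb E\Bigl[\mathrm{dec}(S)+\sum_{\text{groups }S'}\mathrm{opt}(S')\Bigr]\le\mathrm{opt}(S)+O\Bigl(\sum_{a\in S}\mathrm{err}_a\Bigr),$$
*where*
$$\mathrm{err}_a=\mathbf 1[pr_a\ge1]\,\frac{r_a}{J}+pr_a+\Bigl(J^{O(1)}+\frac{(1+p|S|)^4}{\chi}\Bigr)\varphi(p,r_a).$$

*Proof.* **Passing to a sample.** Form $W$ by keeping all non-followers, and each follower independently with probability $p/(1-4p)\ge p$. Followers have no influence on other candidates, so deleting some of them changes nothing for the rest. Each candidate lies in $W$ independently with probability $5p$. Given $W$, the round on $W$ has rate $1/5$. Therefore
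$$\mathbb E\,\mathrm{dec}(S)\le p^{-2}\,\mathbb E\,\mathrm{fol}(W)+p^{-1}\,\mathbb E\,\mathrm{dec}(W).$$

Given $W$, the round differs from the ideal one with probability at most $|W|^2/\chi$. Its excess is always at most $|W|^2$. If $H=\emptyset$, its excess is zero by transitivity and Observation 3.4. Proposition 5.4 now gives
$$\mathbb E\,\mathrm{dec}(S)\le\frac{\mathbb E\,\mathrm{opt}(U)}{(2p)^2}+O(p^{-2})\,\mathbb E\Bigl[\Bigl(\frac1J+p\Bigr)\rho(H)+\Bigl(J^{O(1)}+\frac{|W|^4}{\chi}\Bigr)|H|\Bigr].\tag{4}$$

**Heavy candidates are rare.** For $a\in W$, let $\Sigma_a$ be the sum of $\mu(a,u)\mu(a,v)$ over ordered pairs of distinct $u,v\in W\setminus\{a\}$. Since $\mu\le1/2$, a heavy $a$ satisfies
$$\Sigma_a\ge\rho(a)\bigl(\rho(a)-\tfrac12\bigr)\ge\rho(a)/6\ge1/9.$$
Given $a\in W$, we have $\mathbb E\rho(a)=5pr_a$ and $\mathbb E\Sigma_a\le(5pr_a)^2$. It follows that
$$\mathbb E|H|=O\Bigl(p^2\sum_a\varphi(p,r_a)\Bigr),\qquad \mathbb E\rho(H)=O\Bigl(p^2\sum_a\min\{r_a,pr_a^2\}\Bigr).$$
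Conditional on up to three given candidates lying in $W$, we still have $\mathbb E|W|^4=O((1+p|S|)^4)$. So the bound on $\mathbb E|H|$, multiplied by $(1+p|S|)^4$, also bounds $\mathbb E[|W|^4|H|]$. The second term of (4) is thus $O(\sum_a\mathrm{err}_a)$.

**Dividing the optimum between the core and the groups.** Call $a$ *small* if $pr_a<1$, and *large* otherwise. Let $\sigma^*$ be the best ranking of $S$. Write $\mathrm{opt}(S)=E_{\rm s}+E_{\rm l}$, where $E_{\rm s}$ is the excess of $\sigma^*$ on pairs of two small candidates.

Rank each group according to $\sigma^*$. By Lemma 5.2, applied as in (3),
$$\mathbb E\sum_{S'}\mathrm{opt}(S')\le E_{\rm s}+\sum_{a\text{ large}}4/p\le E_{\rm s}+4\sum_a\varphi(p,r_a).\tag{5}$$

Call a pair of small candidates *wrong* if it has positive excess in $\sigma^*$. Its members $a,b$ are not adjacent in $\sigma^*$. So by Lemma 5.3(b), their positions differ by at most $104\max\{r_a,r_b\}$.

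In $\sigma^*|_U$, swap a maximal collection of disjoint adjacent wrong pairs. A wrong pair in $U$ that is not swapped either has a third core candidate between its members or meets a swapped pair. In both cases it is part of a triple of core candidates that includes a small candidate $a$ and lies within distance $208r_a$ of $a$ in $\sigma^*$. The expected number of such triples is $O(p^3\sum_{a\text{ small}}r_a^2)$, and each contains three pairs. Hence
$$\frac{\mathbb E\,\mathrm{opt}(U)}{(2p)^2}\le E_{\rm l}+O\Bigl(\sum_a\varphi(p,r_a)\Bigr).\tag{6}$$
Combining (4), (5) and (6) proves the lemma. ∎

### 5.3 All Rounds

*Proof of Theorem 5.1.* Fix the shift. Every pair is decided in exactly one round. Apply Lemma 5.5 to each group, conditional on the earlier rounds. The terms $\mathrm{opt}(\cdot)$ telescope, so it remains to add up the errors.

In the final round, a group $S$ is ranked optimally unless two colours coincide and $\to$ has a cycle in $S$. In the latter event, some $a\in S$ has $r(a)\ge2/3$. The expected loss is thus $O(|S|^4\sum_{a\in S}r(a)/\chi)$. Since $p_R\ge1/(5k)$, (3) bounds the total by $O(\sum_ar(a)/k)$.

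Now fix a candidate $a$ and consider rounds $1,\dots,R$. Its radius in any group is at most $r(a)$. We have $p_1m\le k$, so (3) gives $\mathbb E(1+p_t|S_t(a)|)^4=O(k^4)\le O(\chi)$ for every $t$.

The first term of $\mathrm{err}_a$ occurs only in rounds with $p_tr(a)\ge1$. In the first such round it is at most $r(a)/J$. In each later one, its expectation is at most
$$\mathbb E|S_t(a)|\le4/p_{t-1}=4\varphi(p_{t-1},r(a)).$$
The total expected error for $a$ is therefore
$$O\Bigl(\frac{r(a)}J+r(a)\sum_tp_t+J^{O(1)}\sum_t\varphi(p_t,r(a))\Bigr).$$

Finally, average over the shift. Each rate $2^{-i}/5$ occurs for at most one pair $(s,t)$. Summing geometric series gives $\mathbb E\sum_tp_t=O(1/L)$ and $\mathbb E\sum_t\varphi(p_t,r(a))=O(r(a)/L)$. ∎

## 6 Complexity

The following result completes the proof of Theorem 1.1. For our choice of parameters, $\chi=2^{\mathrm{poly}(1/\varepsilon)}$.

**Theorem 6.1.** *For every seed and every profile, Kemeny-Sort can be computed in time $(m+1)^\chi\cdot\mathrm{poly}(n,m,\chi)$. For every profile, its expected running time is $O_\varepsilon(1)\cdot\mathrm{poly}(n,m)$.*

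*Proof.* Only the merging of the chains needs an argument. We use dynamic programming, where a state records how many candidates of each chain have been placed at the top. Placing the next candidate of a chain orients its pairs with all unplaced core candidates, and the support of these pairs depends only on the state and the chain. For a core $U$ there are at most $(|U|+1)^\chi$ states. All numbers have polynomially many bits.

Given a group in round $t\le R$, the size of its core is binomial with mean $2p_t$ times the size of the group. By (3) and $p_1m\le k$, the $\chi$-th moment of the core size in $S_t(a)$ is bounded in terms of $k$ alone. By (3), the same holds in the final round. Summing over candidates and rounds proves the second claim. ∎

## 7 Future Directions

Our approximation guarantee holds in expectation, for votes that do not depend on the seed. It is open whether a single deterministic polynomial-time rule can satisfy reinforcement and beat the factor 2 on all profiles.

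Kemeny-Sort respects unanimous preferences between a top set of candidates and the rest. We do not claim that it respects every unanimously ordered pair, and it would be interesting to add this Pareto condition to Theorem 1.1.

Finally, our parameters are enormous. It would be useful to know what guarantees simple versions of the rule achieve with a core of ten or twenty candidates.

## A Additional Material for Section 5

We prove Proposition 5.4. Besides Doob's maximal inequality, we use the following result.

**Theorem A.1 (Maurer, 2016).** *Let $\mathcal S$ be finite. Let $\psi_i:\mathcal S\to\mathbb R$ and $\phi_i:\mathcal S\to\mathbb R^{d}$ satisfy $\psi_i(y)-\psi_i(y')\le\|\phi_i(y)-\phi_i(y')\|_2$ for all $y,y'$. For independent uniform signs $\xi_i$ and $\xi_{iz}$,*
$$\mathbb E\max_y\sum_i\xi_i\psi_i(y)\le\sqrt2\;\mathbb E\max_y\sum_{i,z}\xi_{iz}\,\phi_i(y)_z.$$

Fix $W$ and run an ideal round with rate $1/5$. Let $V_j$ and $G_j$ be the pivots and the followers of batch $j$, and put $G=\bigcup_jG_j$. For the analysis only, divide the core $U$ by fair coin flips into sets $T$ and $U'$.

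For each of these sets $Y$, and for $Y=X_j$, let $\beta_Y$ be the probability that a given candidate lies in $Y$. Thus
$$\beta_{U'}=\beta_G=\tfrac15,\qquad\beta_U=\tfrac25,\qquad\beta_{V_j}=\beta_{G_j}=\beta:=\tfrac1{5J}.$$
Write $\mathrm{exc}(a,Y)$ for the excess of the decided pairs between $a$ and members of $Y$ at the end of the round.

Let $\gamma\in(0,1)$ be a parameter, chosen at the end, and put
$$\Delta=\gamma^{1/4}\rho(H)+|H|/\gamma^2.$$
We write $x\lesssim y$ if $x\le y+J^{O(1)}\Delta$, and $x\approx y$ if this holds in both directions.

### A.1 Coordinates

We use $T$ as a ruler. Let $\pi$ be the best ranking of $W$. Let $x_a$ be the number of members of $T$ above $a$ in $\pi$, and let $y_a$ be the number above $a$ at the end of the round. Put
$$\ell_a=50(1+\lfloor\rho(a)\rfloor),\qquad I_a=\{z\in\{0,\dots,|T|\}:|z-x_a|\le\ell_a\}.$$
Light candidates have $\ell_a=50$, and heavy ones have $\ell_a=O(\rho(a))$. Note that $\sum_{a\in H}\sqrt{\ell_a}=O(\Delta)$.

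Call two candidates *neighbours* if their intervals intersect. The intervals depend only on $T$. Define
$$N_a(d)=\max_{z\in I_a}\,\bigl|\{b\in W:|x_b-z|\le d\}\bigr|.$$

**Lemma A.2.**

(a) *We always have $y_a\in I_a$. If $I_a$ lies entirely to the left of $I_b$, then $a\to b$. Hence every decided pair with positive excess is a pair of neighbours.*

(b) *For $1\le d=O(\ell_a)$, we have $\mathbb EN_a(d)=O(\sqrt{d\ell_a})$ and $\mathbb EN_a(d)^2=O(\sqrt{d^3\ell_a})$. The expected number of pairs of neighbours with a heavy member is $O(\rho(H))$.*

(c) *For $a\in W$ and $d\ge1$, the expected number of $u\in U$ with $|y_u-y_a|\le d$ is $O(d)$.*

*Proof.* (a) By Lemma 5.3(a), both $x_a$ and $y_a$ are within $24\rho(a)$ of the number of members of $T$ that beat $a$. If $b\to a$ and $x_a<x_b$, then Lemma 5.3(b) gives $x_b-x_a\le26(\rho(a)+\rho(b))+1\le\ell_a+\ell_b$.

(b) Scan $\pi$ away from $a$ in both directions. The distances between successive members of $T$ are dominated by independent geometric variables. Divide the values of $x_b-x_a$ into blocks of length $\lceil d\rceil$. The number of candidates in a block has second moment $O(d^2)$ and fourth moment $O(d^4)$.

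Only $O(\ell_a/d)$ blocks matter, and each window in the definition of $N_a(d)$ meets $O(1)$ of them. Bounding the largest block count by the $\ell_2$-norm and the $\ell_4$-norm of all counts gives the two estimates. For the last claim, charge each pair to a member $a$ of larger radius. It is charged at most $N_a(2\ell_a)$ times.

(c) The round does not depend on the division of the core. Given the round, each core candidate lies in $T$ independently with probability $1/2$. Scan the core away from $a$ in both directions. ∎

Let $\deg(a)$ be the number of heavy neighbours of $a$. By (b), $\mathbb E\sum_{a\in H}\deg(a)=O(\rho(H))$.

### A.2 Light Candidates

*Position* $z$ is the place directly below the $z$-th member of $T$ in the round's ranking; position 0 is the top. A ranked candidate $u$ is above position $z$ exactly if $y_u<z$. Accordingly, define
$$e_{a,u}(z,y)=\begin{cases}e(u,a)&\text{if }y<z,\\ e(a,u)&\text{otherwise,}\end{cases}$$
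with $e_{a,a}=0$. For heavy $a$, put
$$h_a(z)=\sum_{v\notin H}e_{a,v}(z,x_v).$$
This function depends only on $T$. The next lemma lets us replace the light candidates by the functions $h_a$.

**Lemma A.3.**

(a) *The expected excess of decided pairs of two light candidates is $O(\sum_{a\in H}\sqrt{\ell_a})$.*

(b) *Let $Y$ be one of $U,V_j,G_j,X_j$, and let $a$ be heavy. There is a random variable $\eta_a$ with $\mathbb E\eta_a=O(\sqrt{\ell_a})$ such that*
$$|\mathrm{exc}(a,Y\setminus H)-\beta_Yh_a(y_a)|\le\eta_a\quad\text{and}\quad\Bigl|\sum_{v\in Y\setminus H}e_{a,v}(z,y_v)-\beta_Yh_a(z)\Bigr|\le\eta_a\ \text{ for all }z\in I_a.$$

*Proof.* (a) Suppose two light candidates form a pair with positive excess. By Observation 3.4 and transitivity, a heavy ranked candidate $u$ lies between them. The two are neighbours, so both their $x$-coordinates are within 150 of $y_u$. There are at most $\sum_{u\in H}N_u(150)^2$ such pairs. Apply Lemma A.2(b).

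(b) For light $v$ we have $|y_v-x_v|\le50$. So up to an error of $N_a(50)$, both expressions have the form
$$\Bigl|\sum_{v\notin H}\bigl(\mathbf 1[v\in Y]-\beta_Y\bigr)\,e_{a,v}(z,x_v)\Bigr|\qquad\text{with }z\in I_a.$$
Here $e_{a,v}(z,x_v)$ is the excess of the pair when $a$ is moved to a certain cut of $\pi$.

At the cut where $a$ itself sits in $\pi$, at most $48\rho(a)$ terms are nonzero, by Lemma 5.3(a). The sum there has second moment $O(\ell_a)$.

Now move the cut away from $a$ in either direction, revealing the labels of the candidates passed. The sum changes as a martingale with increments of absolute value at most 1. All relevant cuts are reached by the time we have seen $\ell_a+1$ members of $T$ or the end of $\pi$. This is a stopping time of expectation $O(\ell_a)$. By Doob's inequality, the maximal change has second moment $O(\ell_a)$. ∎

Lemmas A.2 and A.3(a) already give $\mathbb E\,\mathrm{dec}(W)=O(\rho(H))$.

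### A.3 The Pivots Do as Well as the Core

For random variables $Z_a$ indexed by heavy candidates, write
$$\langle Z_a\rangle_Y=\frac1{\beta_Y}\,\mathbb E\sum_{a\in Y\cap H}Z_a .$$
Define
$$Q(Y,Y')=\frac{\langle\mathrm{exc}(a,Y'\cap H)\rangle_Y}{\beta_{Y'}},\qquad h(Y)=\langle h_a(y_a)\rangle_Y,$$
except that $h(U)$ is to mean $h(U')$. The function $Q$ is symmetric. The round does not distinguish $T$ from $U'$, so $Q(U,\cdot)=Q(U',\cdot)$. Finally, put
$$\Phi(Y,Y')=Q(Y,Y')+h(Y)+h(Y').$$

The core is ranked optimally, so $\mathrm{opt}(U)$ is its excess in the round. We drop its pairs of two light candidates. For its pairs with one heavy member, we use the symmetry between $T$ and $U'$ and then Lemma A.3(b). This gives
$$\tfrac2{25}\,\Phi(U,U)=\beta_U^2\bigl(\tfrac12Q(U,U)+h(U)\bigr)\lesssim\mathbb E\,\mathrm{opt}(U).\tag{7}$$

**Lemma A.4.** $\displaystyle\sum_{1\le i<j\le J}\Phi(V_i,V_j)\lesssim\binom J2\Phi(U,U)$.

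*Proof.* For heavy $a$, let $g_a=\lceil\gamma\ell_a\rceil$, and define the grid $\Gamma_a=\{z\in I_a:z\equiv x_a\pmod{g_a}\}$. It has $O(1/\gamma)$ points, and every point of $I_a$ is within $g_a$ of one of them. We compare the actual cost of $a$ against $X_j$ with its least cost on the grid:
$$A^j_a=\beta_{X_j}h_a(y_a)+\mathrm{exc}(a,X_j\cap H),$$
$$F^j_a=\min_{z\in\Gamma_a}\Bigl(\beta_{X_j}h_a(z)+\sum_{u\in X_j\cap H}e_{a,u}(z,y_u)\Bigr).$$
Recall that $X_1=U$.

**Step 1: Optimality.** A member of $V_j$ takes its best gap of $X_j$. A member of $U'$ sits in its best gap of the rest of the core. In both cases every grid position is available. By Lemma A.3(b),
$$\langle A^j_a\rangle_{V_j}\lesssim\langle F^j_a\rangle_{V_j},\qquad\langle A^1_a\rangle_{U'}\lesssim\langle F^1_a\rangle_{U'}.\tag{8}$$

**Step 2: Rounding to the grid.** We claim that
$$\langle F^1_a\rangle_{V_j}\lesssim\langle A^1_a\rangle_{V_j},\qquad\langle F^j_a\rangle_{U'}\lesssim\langle A^j_a\rangle_{U'}.\tag{9}$$
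Move $a$ to a grid point within $g_a$ of $y_a$. The value of $h_a$ changes by at most $N_a(g_a)$, and these changes have expected sum $O(\Delta)$. The remaining cost changes by at most the number of heavy $u$ in the relevant set $X_1$ or $X_j$ with $|y_u-y_a|\le g_a$.

For the first inequality these $u$ lie in the core, so Lemma A.2(c) bounds their expected number by $O(g_a)$.

For the second inequality, $a$ lies in the core, and we distinguish two cases.

- If $\ell_u\le\sqrt\gamma\,\ell_a$, then $|x_u-y_a|\le2\sqrt\gamma\,\ell_a+1$. By Lemma A.2(b), the expected number of such $u$ is $O(\gamma^{1/4}\ell_a+\sqrt{\ell_a})$.
- If $\ell_u>\sqrt\gamma\,\ell_a$, then $|y_a-y_u|\le\sqrt\gamma\,\ell_u+1$. Charge the pair to $u$. By Lemma A.2(c), its expected charge is $O(\sqrt\gamma\,\ell_u+1)$.

Both totals are $O(\Delta)$, which proves (9).

**Step 3: The core is representative.** We claim that
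$$\langle F^i_a\rangle_{V_j}\approx\langle F^i_a\rangle_{U'}\qquad\text{for }i\le j.\tag{10}$$
Condition on $T$, $U'$, and $V_1,\dots,V_{j-1}$ with their times. This fixes all values $F^i_a$. Each remaining candidate is $J$ times as likely to lie in $G$ as in $V_j$. So $\langle F^i_a\rangle_{V_j}=\langle F^i_a\rangle_G$, and it suffices to compare $G$ with $U'$.

Now condition only on $T$ and on the set $K=(U'\cup G)\cap H$. The signs $\xi_a$ that indicate whether $a\in K$ lies in $U'$ or in $G$ are independent and uniform. We need to bound $|\mathbb E\sum_{a\in K}\xi_aF^i_a|$.

Regard $F^i_a$ as a function of a vector $y\in\prod_{u\in H}(I_u\cup\{\bot\})$. Here $y_u=\bot$ stands for $u\notin X_i$, and $e_{a,u}(z,\bot)=0$. This function depends only on $T$. By symmetry of the signs, our quantity is at most $\mathbb E\max_y\sum_a\xi_aF^i_a(y)$.

A minimum of coordinates, each shifted by a constant, is 1-Lipschitz. So Theorem A.1 applies with $\phi_a(y)_z=\sum_ue_{a,u}(z,y_u)$ for $z\in\Gamma_a$. The resulting maximum separates over $u$, and we obtain the bound
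$$\sqrt2\sum_{u\in H}\mathbb E\max_{y_u}\sum_{a\in K}\sum_{z\in\Gamma_a}\xi_{az}\,e_{a,u}(z,y_u).$$

By Lemma A.2(a), the terms vanish unless $a$ is a neighbour of $u$. This leaves $O(\deg(u)/\gamma)$ terms for each $u$. Sort them by $z$. For each $y_u\ne\bot$, the inner sum is a prefix sum of one sequence of independent centred bounded variables plus a suffix sum of another. By Doob's inequality, its expected maximum is
$$O\bigl(\sqrt{\deg(u)/\gamma}\bigr)=O\bigl(\gamma\deg(u)+1/\gamma^2\bigr).$$
Summing over $u$ and averaging gives $O(\Delta)$. This proves (10).

**Step 4: Adding up the batches.** Chaining (8), (10) and (9) gives
$$\langle A^j_a\rangle_{V_j}\lesssim\langle A^j_a\rangle_{U'},\qquad\langle A^1_a\rangle_{U'}\lesssim\langle A^1_a\rangle_{V_j}.\tag{11}$$
For $Y\in\{U',V_j\}$, the definitions give
$$\langle A^j_a\rangle_Y=\beta_U\bigl(Q(Y,U)+h(Y)\bigr)+\beta\sum_{i<j}\bigl(Q(Y,V_i)+h(Y)\bigr),$$
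and $\langle A^1_a\rangle_Y$ is the first summand.

Put $\delta_j=\Phi(V_j,U)-\Phi(U,U)$. The second inequality in (11) says that $0\lesssim\delta_j$. In the first, add $\beta_Uh(U)+\beta\sum_{i<j}h(V_i)$ to both sides and divide by $\beta$. Since $\beta_U=2J\beta$, we get
$$\sum_{i<j}\bigl(\Phi(V_i,V_j)-\Phi(U,U)\bigr)\lesssim\sum_{i<j}\delta_i-2J\delta_j .$$
Summed over $j$, the right-hand sides equal $-\sum_j(J+j)\delta_j\lesssim0$. ∎

### A.4 The Followers Do as Well as the Pivots

**Lemma A.5.** *For $i<j$, we have $\Phi(G_i,G_j)\lesssim\Phi(V_i,V_j)$.*

*Proof.* Condition on $T$ and on the ranking of $X_j$. Every other candidate is equally likely to lie in $V_j$ or in $G_j$, and it takes the same gap of $X_j$ in both cases. Hence $h(G_j)=h(V_j)$ and $Q(G_j,V_i)=Q(V_j,V_i)$. Likewise $h(G_i)=h(V_i)$. It remains to show that $Q(G_j,G_i)\lesssim Q(G_j,V_i)$.

Let $B=V_i\cup G_i$. Call a member of $B$ *early* if its time is at most $\gamma$, and *late* otherwise. The *cells* are the gaps just after splitting at the early pivots of batch $i$.

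Condition on $T$, the ranking of $X_i$, the set $B$ with its times, and the types of the early members. This fixes the cells and the cell of every late member. Each late member is still a pivot or a follower with probability $1/2$, independently.

Let $b\in G_j$ be heavy. It ends up inside one cell. Only neighbours contribute excess, so $\mathrm{exc}(b,G_i\cap H)-\mathrm{exc}(b,V_i\cap H)$ is at most the sum of three terms. We define and bound them for every heavy $b$.

1. The first is the number of early heavy neighbours of $b$. Given $T$, its expectation is at most $\gamma\deg(b)$.

2. The second is the largest number of late heavy neighbours of $b$ in one cell. It is at most $\gamma^{-2}$ plus the number of heavy neighbours in $B$ whose cell contains more than $\gamma^{-2}$ members of $B$. Given only $T$, the ranking of $X_i$ and the set $B$, Lemma 5.2 applies with $q=\gamma/2$. By Markov's inequality, the expectation of this term given $T$ is at most $\gamma^{-2}+8\gamma\deg(b)$.

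3. The third is the maximum, over all cells, of a signed sum. We put $b$ in the cell and add up its excess against its late heavy neighbours in other cells, with sign $+$ for followers and $-$ for pivots. Sorted by cell, this is a prefix sum plus a suffix sum of independent centred bounded variables. By Doob's inequality, its expectation is $O(\sqrt{\deg(b)})$.

Summed over all heavy $b$, the three terms have expectation $O(\Delta)$. ∎

### A.5 Proof of Proposition 5.4

The bound on $\mathrm{dec}(W)$ was shown in Section A.2. We divide the decided pairs of followers into three kinds.

- Pairs of two light candidates have expected excess $O(\Delta)$, by Lemma A.3(a).
- Pairs with a heavy member and both members in the same batch have positive excess only if they are neighbours. Given $T$, two candidates are followers of the same batch with probability at most $1/J$. By Lemma A.2(b), the expected excess is $O(\rho(H)/J)$.
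- Pairs with a heavy member and members in different batches have expected excess $\lesssim\beta^2\sum_{i<j}\Phi(G_i,G_j)$, by Lemma A.3(b).

By Lemmas A.5 and A.4 and inequality (7),
$$\beta^2\sum_{i<j}\Phi(G_i,G_j)\lesssim\beta^2\binom J2\Phi(U,U)\le\frac{\Phi(U,U)}{50}\lesssim\frac14\,\mathbb E\,\mathrm{opt}(U).$$
Altogether,
$$\mathbb E\,\mathrm{fol}(W)\le\tfrac14\,\mathbb E\,\mathrm{opt}(U)+O(\rho(H)/J)+J^{O(1)}\bigl(\gamma^{1/4}\rho(H)+|H|/\gamma^2\bigr).$$
Taking $\gamma=J^{-c}$ for a sufficiently large absolute constant $c$ proves the proposition. ∎
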